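\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title{The directed polymer among a Poisson field of independent walks in all subcritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the directed polymer on $\Z^d$ whose disorder is the occupation field of a Poisson system of independent random walks. For $d\le3$ we prove that its renormalized partition functions converge to the solution of a renormalized stochastic heat equation whose noise has the heat kernel as its covariance. Shen, Song, Sun and Xu proved this for $d=1$ and conjectured it for $d=2,3$. The convergence is locally uniform on the whole space, all moments converge, and so do the quenched polymer measures.

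We also let the density of the walks and the coupling vary together. For traps, the same limit appears for all killing rates, including hard traps, whenever the number of walks in a diffusive box diverges and an explicit effective coupling converges. For catalysts we locate the threshold for convergence of the $n$-th moment. In dimensions $d\ge4$ the same renormalization of the equation gives zero.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A directed polymer whose disorder is weakened as its length grows can have a random continuum limit. For i.i.d.\ disorder in dimension $1+1$, Alberts, Khanin and Quastel \cite{AKQ} identified this limit as the multiplicative stochastic heat equation (SHE); see \cite{CSZ} for a general theory. Shen, Song, Sun and Xu \cite{SSSX} treated a disorder with long memory, the occupation field of a Poisson system of independent walks. This field is a standard model of moving catalysts \cite{GdH} and of moving traps \cite{DGRS}. For $d=1$ they proved convergence in finite-dimensional distribution to a Stratonovich SHE, and they conjectured a renormalized version for $d=2,3$.

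The closest later result is due to Erhard and Hairer \cite{EH}. They replace the Poisson field by the symmetric exclusion process at fixed density and use regularity structures to prove convergence in law on the three-dimensional torus. They leave open the whole space and the point initial condition, which are needed to interpret the result in terms of a walk among traps. In the continuum, Song, Wang and Yuan \cite{SWY} showed that the unrenormalized Feynman--Kac formula is confined to $d=1$, and solved the different, Wick-ordered, equation for $d<4$. The first moment of our model is related to an impurity in a Bose gas. In that setting Lampart \cite{La} constructed the renormalized Hamiltonian for $d=3$, and Lampart and Triay \cite{LT} derived such a Hamiltonian from a dilute gas.

Here we prove the conjecture of \cite{SSSX}, as a special case of a theorem that also covers strong coupling to a dilute field.

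\begin{definition}[Environment]
Let $\xi(t,x)$, $t\in\R$, $x\in\Z^d$, be the number of particles at $x$ at time $t$ in a stationary system of independent rate $1$ simple random walks, with $\xi(0,\cdot)$ i.i.d.\ Poisson of mean $\lambda$. We write $\mathbb P$ and $\E$ for its law and expectation.
\end{definition}

\begin{definition}[Polymer]
Let $S$ be a further rate $1$ simple random walk, with transition kernel $P_t(x)$, and with expectation $\bE_{(t,x)}$ when $S_t=x$. For $\beta\in[-\infty,\infty)$, with the convention $-\infty\cdot0=0$, put
\[
Z^\xi_{T,\beta}(t,x)=\bE_{(t,x)}\Big[\exp\Big(\beta\int_t^T\xi(s,S_s)\,ds\Big)\Big].
\]
\end{definition}

{\bf Scaling:} Take $T=\e^{-2}$, and let $\lambda=\lambda_\e$ and $\beta=\beta_\e$ depend on $\e$. Set
\[
G_\e=\int_0^{\e^{-2}}P_s(0)\,ds,\qquad N_\e=\lambda_\e\e^{-d},\qquad
\gamma_\e=\sqrt{\lambda_\e}\,\e^{\frac d2-2}\,\frac{\beta_\e}{1-\beta_\e G_\e/2}.
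\]
The last fraction means $-2/G_\e$ if $\beta_\e=-\infty$. We assume that, as $\e\downarrow0$,
\begin{equation}\label{H}
N_\e\to\infty,\qquad \gamma_\e\to\gamma\in\R,\qquad b:=\limsup\,(\beta_\e\vee0)\,G_\e<\tfrac12 .
\end{equation}
The scaling conjectured in \cite{SSSX} is
\begin{equation}\label{weak}
\lambda_\e=\lambda,\qquad \beta_\e=\beta\e^{2-d/2},\qquad \lambda>0,\ \beta\in\R .
\end{equation}
For $d\le3$ it gives $\beta_\e G_\e=O(\sqrt\e)$, so \eqref{H} holds with $b=0$ and $\gamma=\beta\sqrt\lambda$.

Let $c_\e=\log\E Z^\xi_{\e^{-2},\beta_\e}(0,0)$. For $z=(t,x)\in[0,1]\times\R^d$, define a random measure on the Skorokhod space $D([t,1],\R^d)$ by
\[
U^\e_z(F)=e^{-c_\e(1-t)}\,\bE_{(\e^{-2}t,\lceil x/\e\rceil)}\Big[F\big(\e S_{\e^{-2}\cdot}\big)\exp\Big(\beta_\e\int_{\e^{-2}t}^{\e^{-2}}\xi(s,S_s)\,ds\Big)\Big].
\]
Its mass $u_\e(z)=U_z^\e(1)$ is the renormalized partition function, and $U^\e_z/u_\e(z)$ is the quenched polymer measure, defined arbitrarily if $u_\e(z)=0$. Centering $\xi$, as is done in \cite{SSSX}, does not change $U_z^\e$.

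Let $p_t(x)=(2\pi t/d)^{-d/2}e^{-d|x|^2/2t}$, and let $\Xi$ be the centered generalized Gaussian field on $\R\times\R^d$ with $\E[\Xi(t,x)\Xi(s,y)]=p_{|t-s|}(x-y)$. Its lattice counterpart is
\[
\xi_\e(h)=N_\e^{-1/2}\sum_{x\in\Z^d}\int h(t,\e x)\big(\xi(\e^{-2}t,x)-\lambda_\e\big)\,dt,\qquad h\in C_c^\infty(\R\times\R^d).
\]
The limiting equation is
\begin{equation}\label{spde}
-\partial_tu=\tfrac1{2d}\Delta u+(\gamma\,\Xi-\infty)\,u,\qquad u(1,\cdot)\equiv1 .
\end{equation}
The substitution $t\mapsto1-t$ preserves the law of $\Xi$ and gives the forward form used in \cite{SSSX}. As usual, the solution is the renormalized limit of solutions with mollified noise. Proposition \ref{P:spde} constructs it as the mass $u(z)=U_z(1)>0$ of a random measure $U_z$ on continuous paths.

\begin{theorem}[Convergence of partition functions and polymer measures]\label{T:main}
Let $d\in\{1,2,3\}$ and assume \eqref{H}.
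\begin{enumerate}
\item[(i)] The random measures $(U^\e_z)_z$ converge in finite-dimensional distribution to $(U_z)_z$, for the weak topology and jointly with $\xi_\e(h)\to\Xi(h)$. In particular, $u_\e$ converges to the solution $u$ of \eqref{spde}, and the polymer measures converge in law to $U_z/u(z)$.
\item[(ii)] If $nb<1$, then $\E\prod_{i=1}^nu_\e(z_i)\to\E\prod_{i=1}^nu(z_i)$ for all $z_1,\dots,z_n$. If $nb>1$, then $\limsup\E[u_\e(0,0)^n]=\infty$.
\item[(iii)] Under \eqref{weak}, the multilinear interpolation of $u_\e$ from $[0,1]\times\e\Z^d$ converges in law to $u$ in $C([0,1]\times\R^d)$, with the locally uniform topology.
\end{enumerate}
\end{theorem}

\begin{remark}
Under \eqref{weak}, and for any choice of traps, we have $b=0$, so all moments converge. The following two cases have a coupling that does not tend to zero.
\begin{itemize}
\item Let $d=3$, $G=\int_0^\infty P_s(0)ds$, $\lambda_\e=\lambda\e$, and fix $\beta\in[-\infty,1/(2G))$. Then $\gamma=\sqrt\lambda\,\beta/(1-\beta G/2)$.
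\item Let $d=2$, $\lambda_\e=\lambda\e^2|\log\e|^2$, and fix $\beta\in[-\infty,0)$. Then $\gamma=-\pi\sqrt\lambda$ for every killing rate.
\end{itemize}
Part (iii) cannot extend to hard traps, since $u_\e$ then vanishes at every trap.
\end{remark}

\begin{remark}
The threshold $nb=1$ corresponds to the boundary between the weakly and strongly catalytic regimes of \cite{GdH}. The hypothesis $b<1/2$ is thus a second moment condition, and we do not decide whether convergence in law persists beyond it. Proposition \ref{P:four} below shows that the construction of the limit fails for $d\ge4$. We make no claim about other normalizations in those dimensions.
\end{remark}

\subsection{Outline of proof}

A \emph{mollifier} is a product $\rho_1(dt)\rho_2(x)dx$, where $\rho_1$ is a probability measure on $[-1,1]$ and $\rho_2$ is an even Schwartz probability density. Let $\Xi_\eta$ be the convolution of $\Xi$ with the image of the mollifier under $(t,x)\mapsto(\eta^2t,\eta x)$. For a Brownian motion $X$ with transition kernel $p$, put
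\[
\hat U_z^\eta(F)=e^{-\hat c_\eta(1-t)}\,\bE_z\Big[F(X)\exp\Big(\gamma\int_t^1\Xi_\eta(s,X_s)\,ds\Big)\Big],\qquad \hat u_\eta(z)=\hat U^\eta_z(1),
\]
where $\hat c_\eta$ is fixed by $\E\hat u_\eta(0,0)=1$. Then $\hat u_\eta$ is the Feynman--Kac solution of \eqref{spde} with potential $\gamma\Xi_\eta-\hat c_\eta$. Throughout, $F$ and $F_i$ denote bounded continuous functions on path space.

\begin{proposition}[Solution of the SPDE]\label{P:spde}
Let $d\le3$ and $\gamma\in\R$. There are $\Xi$-measurable random finite measures $U_z$ on continuous paths, independent of the mollifier, such that $\hat U_z^\eta(F)\to U_z(F)$ as $\eta\downarrow0$ in every $L^n$, $n<\infty$. For each $z$, $u(z)=U_z(1)$ is almost surely positive.
\end{proposition}

\begin{proposition}[Dimensions $d\ge4$]\label{P:four}
If $d\ge4$ and $\gamma\ne0$, then $\hat u_\eta(0,0)\to0$ in probability.
\end{proposition}

The next three lemmas concern the lattice model, with $d\le3$ and under \eqref{H}.

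\begin{lemma}[Moments]\label{L:mom}
If $nb<1$, then $\E\prod_{i=1}^nU^\e_{z_i}(F_i)\to\E\prod_{i=1}^nU_{z_i}(F_i)$. If $nb>1$, then $\limsup\E[u_\e(0,0)^n]=\infty$.
\end{lemma}

\begin{lemma}[Correlation with the environment]\label{L:noise}
For $h\in C_c^\infty(\R\times\R^d)$,
\[
\E e^{\xi_\e(h)}\to\E e^{\Xi(h)},\qquad \E\big[U^\e_z(F)e^{\xi_\e(h)}\big]\to\E\big[U_z(F)e^{\Xi(h)}\big].
\]
\end{lemma}

\begin{lemma}[Equicontinuity]\label{L:hol}
Assume \eqref{weak}. For each even $n$ and all small $\e$, the interpolated field satisfies $\|u_\e(z)-u_\e(z')\|_n\le C_n|z-z'|^{1/40}$ whenever $|z-z'|\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
The variables $e^{\Xi(h)}$ span a dense subspace of $L^2(\sigma(\Xi))$. Given $z$, $F$ and $\kappa>0$, choose a finite sum $\Phi=\sum_ka_ke^{\Xi(h_k)}$ with $\|U_z(F)-\Phi\|_2<\kappa$, and put $\Phi_\e=\sum_ka_ke^{\xi_\e(h_k)}$. Expanding the square and applying Lemma \ref{L:mom} with $n=2$ and Lemma \ref{L:noise}, we find
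\[
\|U_z^\e(F)-\Phi_\e\|_2\to\|U_z(F)-\Phi\|_2<\kappa .
\]
By Lemma \ref{L:noise} and linearity in $h$, the variables $\xi_\e(h)$ converge jointly in law. Hence so do finitely many variables $U^\e_z(F)$ together with them. The mean measures $\E U_z^\e$ converge weakly by Lemma \ref{L:mom}, so the random measures $U_z^\e$ are tight. This proves (i). Part (ii) is contained in Lemma \ref{L:mom}. Part (iii) follows from (i), Lemma \ref{L:hol} and Kolmogorov's criterion.
\end{proof}

The proofs rest on one observation. Averaging over the disorder gives the path a self-interaction of the type $\iint_{r<s}p_{s-r}(X_s-X_r)\,dr\,ds$, which diverges for $d\ge2$. However, the interaction between the past and the future of any given time is at most $C\int_0^1\tau^{1-d/2}d\tau$ for every path, and this is finite exactly when $d<4$. Section \ref{S:ann} turns this bound into a convergence theorem for annealed path measures. Section \ref{S:spde} applies it to the SPDE, and Section \ref{S:poi} applies it to the Poisson field. Lemmas \ref{L:mom} and \ref{L:noise} are proved in Section \ref{S:conv}, and Lemma \ref{L:hol} in Section \ref{S:hol}.

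Several ingredients have a history. Bounded interaction across a cut is a classical hypothesis for one-dimensional Gibbs measures \cite{Ru}. Our uniqueness argument combines Lindeberg's replacement method with a Fourier distance in the spirit of \cite{GTW}. The limit $U_z$ is a Gaussian multiplicative chaos on path space, a point of view developed in \cite{Sh,QRV}. Integrating out the Poisson field follows \cite{GdH,DGRS,SSSX}.

We assume $d\le3$ except in the proof of Proposition \ref{P:four}. Constants $c,C>0$ may change from line to line, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

\section{Annealed path measures}\label{S:ann}

For $\e\in(0,1]$ let $X=\e S_{\e^{-2}\cdot}$, and for $\e=0$ let $X$ be Brownian motion with kernel $p$. Write $\bP_t$ for its law on $[0,t]$, started at $0$. If $\e>0$, space variables lie in $\e\Z^d$, $dy$ is $\e^d$ times counting measure, and densities refer to $dy$. The density of $X_t$ is
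\[
p_t^\e(y)=\frac1{(2\pi)^d}\int_{[-\pi/\e,\pi/\e]^d}e^{ik\cdot y-t\psi(k)}dk,\qquad \psi(k)=\frac1{d\e^2}\sum_{i=1}^d(1-\cos\e k_i)\asymp|k|^2,
\]
with $\psi(k)=|k|^2/2d$ if $\e=0$. Hence $p^\e_t\le Ct^{-d/2}$. For $t\le1$, $p^\e_t$ is at most $Ct^{-3/2}$ and has Lipschitz constant at most $Ct^{-2}$. Also $p_t^\e(y)-p_t(y)\to0$ uniformly in $y$ and in $t\ge\tau>0$.

We write $X\oplus X'$ for the concatenation of paths by their increments, and identify a product of path laws with the law of the concatenation. For an $\R^d$-valued step function $f$ we put $f\cdot X=\int f\cdot dX$, and $\|f\|$ is its $L^2$ norm.

\begin{definition}
An \emph{action} with constants $C_0$ and $\delta\in(0,1/2]$ is a family of measurable functionals $A_t$ of paths on $[0,t]$, $0<t\le1$, with $A_t(-X)=A_t(X)$ and
\begin{align}
|A_t|&\le C_0\delta^{1/4}\quad\text{for }t\le2\delta,\label{A1}\\
|A_{s+t}(X\oplus X')-A_s(X)-A_t(X')|&\le C_0\big((s\wedge t)\vee\delta\big)^{1/4}.\label{A2}
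\end{align}
We associate with it
\[
Q_t=\frac{e^{A_t}\bP_t}{\bP_t[e^{A_t}]},\qquad \ell(t)=\log\bP_t[e^{A_t}]-t\log\bP_1[e^{A_1}],\qquad \ell(0)=0 .
\]
For $z=(t,x)$, $Q_z$ is the law of $(x+X_{s-t})_{t\le s\le1}$ under $Q_{1-t}$.
\end{definition}

These conditions imply $|A_t|\le C\delta^{-3/4}(t\vee\delta)$. They also allow us to \emph{cut} the path: if $t=t_1+\dots+t_n$, then for any index $j_0$,
\begin{equation}\label{cut}
\Big|\log\frac{dQ_t}{d(Q_{t_1}\otimes\dots\otimes Q_{t_n})}\Big|\le2C_0\sum_{j\ne j_0}(t_j\vee\delta)^{1/4}.
\end{equation}
Constants in this section may depend on $C_0$, but not on $\e$ or $\delta$.

\subsection{A priori bounds}

\begin{lemma}\label{L:apriori}
For every action and $s,t\in(0,1]$:
\begin{enumerate}
\item[(a)] $Q_t[(f\cdot X)^2]\le C\|f\|^2$, and $Q_t[|X_t|^q]\le C_q\,t(t+\e^2)^{q/2-1}$ for even $q\ge2$;
\item[(b)] under $Q_t$, the density of $X_t$ is at most $Ct^{-d/2}$;
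\item[(c)] $|\ell(t)|\le C(t\vee\delta)^{1/4}$ and $|\ell(t)-\ell(s)|\le C(|t-s|\vee\delta)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\le2\delta$, $Q_t$ is comparable to $\bP_t$ by \eqref{A1}. Any larger $t$ equals $t_m$, where $t_j=2^jt_0$ and $t_0\in(\delta,2\delta]$. The density of $Q_{t_{j+1}}$ with respect to $Q_{t_j}^{\otimes2}$ lies in $[\kappa_j^{-1},\kappa_j]$, where $\kappa_j=\exp(2C_0t_j^{1/4})$, and $\prod_{j<m}\kappa_j\le C$.

(a) The two halves are independent and symmetric under $Q_{t_j}^{\otimes2}$. So a doubling multiplies the best constant in the first bound by at most $\kappa_j$. Let $m_q(t)$ be the $q$-th moment of a coordinate of $X_t$. For $q\ge4$, the binomial formula and induction on $q$ give
\[
m_q(t_{j+1})\le\kappa_j\big(2m_q(t_j)+Ct_j^2(t_j+\e^2)^{q/2-2}\big).
\]
Divide by $t_{j+1}$ and iterate.

(b) Let $\varphi_t(k)=Q_t[\cos(k\cdot X_t)]$ and $y(t)=1-|\varphi_t(k)|$. Since $1\pm\cos\ge0$, we have $y(t)\ge c(1-e^{-t\psi(k)})$ for $t\le2\delta$, and
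\[
y(t_{j+1})\ge\kappa_j^{-1}\big(1-\varphi_{t_j}(k)^2\big)\ge\kappa_j^{-1}\frac{2y(t_j)}{1+y(t_j)} .
\]
Thus $1/y(t_{j+1})\le\frac12\kappa_j(1+1/y(t_j))$. Iteration gives $1/y(t)\le C(1+1/(t\psi(k)))$, and so $|\varphi_t(k)|\le\exp(-c(1\wedge t\psi(k)))$.

Let $M(t)$ be the supremum of the density. Since the action is bounded, $M^*=\sup_tt^{d/2}M(t)$ is finite. For $n\ge4$ and $t\ge n\delta$, cut into $n$ equal pieces to get
\[
M(t)\le \frac{e^{2C_0n^{3/4}}}{(2\pi)^d}\int|\varphi_{t/n}(k)|^n\,dk\le e^{2C_0n^{3/4}}\big(Ct^{-d/2}+e^{-c(n-2)}M(t/n)\big).
\]
Here we split the integral according to whether $t\psi(k)\le n$, and used Plancherel's identity in the form $(2\pi)^{-d}\int\varphi_{t/n}^2\le M(t/n)$. Fix $n$ with $e^{2C_0n^{3/4}-c(n-2)}n^{d/2}\le1/2$. For $t<n\delta$ we have $|A_t|\le C$, so $M(t)\le Ct^{-d/2}$. Therefore $M^*\le C+M^*/2$.

(c) The first bound is immediate for $t\le2\delta$. Moreover $\ell(1)=0$ and
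\begin{equation}\label{ell}
\ell(s+t)-\ell(s)-\ell(t)=\log Q_s\otimes Q_t\big[e^{A_{s+t}(X\oplus X')-A_s(X)-A_t(X')}\big].
\end{equation}
Hence $|\ell(t)|\le\frac12|\ell(2t)|+C_0t^{1/4}$ for $\delta\le t\le1/2$, which gives $|\ell(2^{-m})|\le C2^{-m/4}$ when $2^{-m}\ge\delta$. Any $t$ is a sum of distinct numbers of this form and a remainder less than $2\delta$. Both bounds now follow from \eqref{ell} and \eqref{A2}.
\end{proof}

By \eqref{cut} and (a),
\[
Q_t\big[|X_s-X_r|^2|X_{s'}-X_s|^2\big]\le C(s'-r)^2\qquad(r\le s\le s').
\]
This is the moment condition that controls the two-sided modulus $w''$ in \cite[Theorem 13.5]{Bi}. The ordinary modulus of continuity is at most $2w''+\e$. So along any sequence of actions with a common $C_0$ and $\e\to0$, the laws $Q_t$ are \emph{$C$-tight}: they are tight, and their limit points are carried by continuous paths.

\subsection{Convergence}

For a signed measure $\nu$ on paths, define
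\[
\|\nu\|_*=\sup\Big\{\frac{|\nu[(f\cdot X)^me^{ig\cdot X}]|}{1+\|g\|^2}:\ m\in\{0,1,2\},\ f,g\text{ step functions},\ \|f\|\le1\Big\}.
\]

\begin{lemma}\label{L:tensor}
Let $Q,Q'$ be symmetric probability laws of paths on $[0,t]$ under which $f\cdot X$ has second moment at most $\sigma^2\|f\|^2$ for all $f$. Then $\|Q^{\otimes n}-Q'^{\otimes n}\|_*\le C_\sigma\|Q-Q'\|_*$, with $C_\sigma$ independent of $n$ and $t$.
\end{lemma}

\begin{proof}
Put $D=\|Q-Q'\|_*$ and $v(g)=(Q-Q')[e^{ig\cdot X}]$. The function $v$ is real and even, and $v(0)=0$. Its derivatives of order $0,1,2$ at $g$ have norm at most $D(1+\|g\|^2)$. Using these bounds when $\|g\|\ge1$ and Taylor's formula when $\|g\|\le1$, we get
\[
|v(g)|\le2D\|g\|^2,\qquad|\partial_fv(g)|\le2D\|f\|\,\|g\|(1+\|g\|).
\]
Now let $f,g$ be defined on $[0,nt]$, with $\|f\|\le1$, and let $f_j,g_j$ be their restrictions to the $j$-th block. Replacing one factor at a time gives
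\[
(Q^{\otimes n}-Q'^{\otimes n})[e^{ig\cdot X}]=\sum_jv(g_j)R_j(g).
\]
Here $R_j$ is the characteristic function of a product law on the other blocks, so $|\partial_f^mR_j|\le\sigma^m$ for $m\le2$. Since $\sum\|g_j\|^2=\|g\|^2$ and $\sum\|f_j\|^2\le1$, we have $\sum_j|\partial_{f_j}^mv(g_j)|\le4D(1+\|g\|^2)$ for $m\le2$; for $m=1$ this uses the Cauchy--Schwarz inequality. Leibniz's rule completes the proof.
\end{proof}

With $t_j$ as in the proof of Lemma \ref{L:apriori}, the density bounds and part (a) give $\|Q_{t_0}-\bP_{t_0}\|_*\le C\delta^{1/4}$ and $\|Q_{t_{j+1}}-Q_{t_j}^{\otimes2}\|_*\le Ct_j^{1/4}$. Take tensor powers of total length $t$, apply Lemma \ref{L:tensor}, and sum over $j$. This gives
\begin{equation}\label{near}
\|Q_t-\bP_t\|_*\le C(t\vee\delta)^{1/4},
\end{equation}
which for $t\le2\delta$ follows directly from \eqref{A1}.

The limiting interaction across a cut is
\[
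W_{s,t}(X)=\int_0^s\int_s^{s+t}p_{r'-r}(X_{r'}-X_r)\,dr'\,dr .
\]
It is bounded by $C(s\wedge t)^{1/2}$ and is continuous in the uniform topology.

\begin{proposition}\label{P:ann}
Consider a sequence of actions with a common $C_0$ and with $\e,\delta\to0$, where $\e=0$ is allowed. Suppose that for all $s,t>0$ with $s+t\le1$,
\begin{equation}\label{A3}
A_{s+t}(X\oplus X')-A_s(X)-A_t(X')-\gamma^2W_{s,t}(X\oplus X')\to0\quad\text{in }Q_s\otimes Q_t\text{-probability}.
\end{equation}
Then each $Q_t$ converges weakly to a law $Q_t^\gamma$ on continuous paths, and $\ell$ converges uniformly to a function $\ell^\gamma$. The limits depend only on $d$ and $\gamma$.
\end{proposition}

\begin{proof}
Fix $t^*\in(0,1]$ and consider only times that are rational multiples of $t^*$. By $C$-tightness, every subsequence has a further subsequence along which all these $Q_t$ converge. The limits $\bar Q_t$ are symmetric and satisfy
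\begin{equation}\label{limit}
\bar Q_{s+t}\ \propto\ e^{\gamma^2W_{s,t}}\,\bar Q_s\otimes\bar Q_t,\qquad\|\bar Q_t-\bP_t\|_*\le Ct^{1/4},
\end{equation}
where $\bP_t$ is now the Brownian law. The first property follows from \eqref{A2} and \eqref{A3}. The second follows from \eqref{near}, since the fourth moment bound makes $(f\cdot X)^2$ uniformly integrable.

We show that two symmetric families $\bar Q,\bar Q'$ satisfying \eqref{limit} coincide. Put $D(t)=\|\bar Q_t-\bar Q'_t\|_*$. We have $\bar Q_{nt}\propto e^V\bar Q_t^{\otimes n}$, where $V$ is the integral of $\gamma^2p_{r'-r}(X_{r'}-X_r)$ over the pairs $r<r'$ in different blocks. By Fourier inversion, $V=\int e^{ig\cdot X}\pi(dg)$, where $\pi$ is the image of $\gamma^2(2\pi)^{-d}e^{-(r'-r)|k|^2/2d}\,dk\,dr\,dr'$ under $g=k\1_{(r,r']}$. Since $\|g\|^2=(r'-r)|k|^2$,
\[
\int(1+\|g\|^2)\,\pi(dg)\le C\iint(r'-r)^{-3/2}\,dr\,dr'\le Cn\sqrt t .
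\]
The inequality $1+\|g+g'\|^2\le2(1+\|g\|^2)(1+\|g'\|^2)$ now gives $\|V\nu\|_*\le Cn\sqrt t\,\|\nu\|_*$, and hence $\|e^V\nu\|_*\le e^{Cn\sqrt t}\|\nu\|_*$.

Take $\nu=\bar Q_t^{\otimes n}-\bar Q_t'^{\otimes n}$. Then
\[
\bar Q_{nt}-\bar Q'_{nt}=\frac{e^V\nu-\nu[e^V]\,\bar Q'_{nt}}{\bar Q_t^{\otimes n}[e^V]} .
\]
The denominator is at least $1$, and $\|\bar Q'_{nt}\|_*\le C$. By Lemma \ref{L:tensor},
\[
D(nt)\le C_1e^{Cn\sqrt t}D(t),
\]
with $C_1$ independent of $n$. Fix $n$ with $n^{1/4}>2C_1$. For all small $t$ and all $m$,
\[
D(t)\le(2C_1)^mD(tn^{-m})\le C(2C_1n^{-1/4})^m .
\]
So $\bar Q_t=\bar Q'_t$ for small $t$, and then for all $t$ by \eqref{limit}. This proves that $Q_{t^*}$ converges to a limit that does not depend on the sequence.

The right side of \eqref{ell} therefore converges. As $\ell(1)=0$, so does $\ell(t)$ for dyadic $t$. Lemma \ref{L:apriori}(c) makes the convergence uniform.
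\end{proof}

\subsection{Interaction between independent paths}

The next estimate is a version of Khasminskii's lemma.

\begin{lemma}\label{L:kh}
Let $X$ have law $Q_z$. Divide its time interval into consecutive intervals $J_1,J_2,\dots$ of length $\theta$, where the first and last may be shorter. Let $V_j\ge0$ depend only on $X|_{J_j}$, with $V_j\le\theta S_\infty$ and $\int V_j(X+y)\,dy\le\theta S_1$ for every $X$. Then for integers $q\ge1$,
\[
\Big\|\sum_jV_j\Big\|_q\le Cq\big(\theta S_\infty+S_\infty^{1/3}S_1^{2/3}\big).
\]
\end{lemma}

\begin{proof}
Bound the $q$-th power by $q!\sum_{j_1\le\dots\le j_q}\prod_iV_{j_i}$, and put $j_0=1$. In each term, cut at the endpoints of $J_{j_0},\dots,J_{j_q}$, at a cost $C^q$, and integrate the factors starting from the last. If $j_i-j_{i-1}\le1$, use $V_{j_i}\le\theta S_\infty$. If $j_i-j_{i-1}=l+1\ge2$, the increment across the gap has density at most $C(l\theta)^{-3/2}$ by Lemma \ref{L:apriori}(b). The conditional mean of $V_{j_i}$ is then at most $\theta\min(S_\infty,CS_1(l\theta)^{-3/2})$. Each sum over $j_i$ thus contributes at most
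\[
2\theta S_\infty+\int_0^\infty\min(S_\infty,CS_1s^{-3/2})\,ds\le C\big(\theta S_\infty+S_\infty^{1/3}S_1^{2/3}\big).\qedhere
\]
\end{proof}

For a kernel $R\ge0$, let $K^R(X,X')=\iint R(s-r,X_s-X'_r)\,ds\,dr$, integrated over the time intervals of the two paths. Let $K^R_{<\tau}$ and $K^R_{\ge\tau}$ be the parts with $|s-r|<\tau$ and $|s-r|\ge\tau$. We write $K$ when $R(s,y)=p_{|s|}(y)$. If $R(s,y)\le C|s|^{-3/2}$ and $\int R(s,y)dy\le1$ for $|s|\le1$, then for every fixed path $X'$,
\begin{equation}\label{Ksmall}
\|K^R_{<\tau}(\cdot,X')\|_{L^q(Q_z)}\le Cq\sqrt\tau .
\end{equation}
Indeed, at a fixed lag $s'$, Lemma \ref{L:kh} with $\theta\downarrow0$ gives $\|\int R(s',X_s-X'_{s-s'})ds\|_q\le Cq|s'|^{-1/2}$, and we integrate over $|s'|<\tau$.

\begin{lemma}\label{L:rep}
Take $n$ sequences of actions as in Proposition \ref{P:ann}, with the same $\gamma$. Let $X^1,\dots,X^n$ be independent paths with the associated laws, started at times $t_i$ from points converging to $x_i$, and put $z_i=(t_i,x_i)$. Suppose that for every $\tau\in(0,1)$, a functional $H$ of these paths is a sum $H_{<\tau}+H_{\ge\tau}$ of nonnegative terms such that
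\begin{gather}
\sup_{q\ge1}q^{-1}\|H_{<\tau}\|_q\le C\sqrt\tau+o(1),\qquad H_{\ge\tau}\le C\tau^{-3/2},\label{H1}\\
H_{\ge\tau}-\gamma^2\sum_{i<j}K_{\ge\tau}(X^i,X^j)\to0\quad\text{in probability}.\label{H2}
\end{gather}
Then $\limsup\|e^H\|_q<\infty$ for every $q$, by \eqref{H1} alone. The expectation of $e^H\prod_iF_i(X^i)$ converges to
\[
\mathcal M=\Big(\bigotimes_iQ^\gamma_{z_i}\Big)\Big[\prod_iF_i(X^i)\exp\Big(\gamma^2\sum_{i<j}K(X^i,X^j)\Big)\Big],
\]
and the exponential in $\mathcal M$ is integrable.
\end{lemma}

\begin{proof}
For the first claim, choose $\tau$ small depending on $q$, and expand $e^{qH_{<\tau}}$ in a power series. Since $K_{\ge\tau}$ is bounded and continuous, the claimed convergence holds with $H_{\ge\tau}$ and $K_{\ge\tau}$ in place of $H$ and $K$. Also
\[
\|e^H-e^{H_{\ge\tau}}\|_1\le\|e^H\|_2\|H_{<\tau}\|_2\le C\sqrt\tau+o(1).
\]
Let $\tau\downarrow0$, using monotone convergence when all $F_i=1$ and then dominated convergence in general.
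\end{proof}

\section{The limiting SPDE}\label{S:spde}

For a test function $h$, put $\bar h(s,y)=\iint p_{|s-r|}(y-y')h(r,y')\,dy'\,dr$. This function is bounded and uniformly continuous.

\begin{proof}[Proof of Proposition \ref{P:spde}]
Let $R(s,y)$ be the cross-covariance of two mollified fields, at scales $\eta\ge\eta'$ and possibly with different mollifiers. It is an average, over $|s'|\le2\eta^2$, of $p_{|s-s'|}$ convolved with both spatial mollifiers. So $R$ is nonnegative, is even in $y$, has integral $1$ in $y$, and satisfies $R(s,y)\le C(|s|+\eta^2)^{-d/2}$. As $\eta\downarrow0$ it converges to $p_{|s|}(y)$ uniformly on $|s|\ge\tau>0$.

For a single mollified field, set $A_t(X)=\frac{\gamma^2}2\iint_{[0,t]^2}R(s-r,X_s-X_r)\,ds\,dr$. The bounds on $R$ give \eqref{A1} and \eqref{A2} with $\e=0$ and $\delta=\eta^2$, and they give \eqref{A3} uniformly over paths. In particular, $Q^\gamma$ and $\ell^\gamma$ exist for every $\gamma$. We have
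\[
\hat U_z^\eta(F)=e^{\ell(1-t)}Q_z[F(X)\hat\cE_X],
\]
where $\hat\cE_X$ is $\exp(\gamma\int_t^1\Xi_\eta(s,X_s)ds)$ divided by its mean.

For $n$ paths, each with its own mollifier and scale, $\E\prod_i\hat\cE_{X^i}=e^H$ with $H=\gamma^2\sum_{i<j}K^{R_{ij}}(X^i,X^j)$, where the $R_{ij}$ are the cross-covariances. By \eqref{Ksmall}, Lemma \ref{L:rep} applies. So the mixed moments converge as all scales tend to zero, and the limits do not depend on the mollifiers. It follows that $\hat U^\eta_z(F)$ is Cauchy in $L^2$ and bounded in every $L^n$, and that its limit is independent of the mollifier.

The mean measures converge weakly to $e^{\ell^\gamma(1-t)}Q_z^\gamma$, so the random measures $\hat U_z^\eta$ are tight. Every joint limit law of $(\hat U^\eta_z,\hat U^{\eta'}_z)$ is carried by the diagonal. Hence $\hat U^\eta_z$ converges in probability to a random measure $U_z$, with
\begin{equation}\label{mom}
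\E\prod_{i=1}^nU_{z_i}(F_i)=e^{\sum_i\ell^\gamma(1-t_i)}\,\mathcal M .
\end{equation}
The case $n=1$ shows that $U_z$ is carried by continuous paths. Passing to the limit in the Gaussian formula for $\E[\hat\cE_Xe^{\Xi(h)}]$ also gives
\begin{equation}\label{shift}
\E\big[U_z(F)e^{\Xi(h)}\big]=\E\big[e^{\Xi(h)}\big]\,e^{\ell^\gamma(1-t)}\,Q_z^\gamma\Big[F(X)\exp\Big(\gamma\int_t^1\bar h(s,X_s)\,ds\Big)\Big].
\end{equation}

For positivity, choose $\eta_k\downarrow0$ with $\hat u_{\eta_k}(z)\to u(z)$ almost surely. The shift $\Xi\mapsto\Xi+\bar h$ changes $\log\hat u_\eta(z)$ by at most $|\gamma|\sup|\bar h|$. It therefore preserves the event $\{\liminf\hat u_{\eta_k}(z)>0\}$. These shifts form a dense subspace of the Cameron--Martin space, and an event invariant under such a subspace has probability $0$ or $1$ \cite[Section 2.5]{Bo}. Since $\E u(z)>0$, the probability is $1$.
\end{proof}

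\begin{proof}[Proof of Proposition \ref{P:four}]
We may take $\gamma>0$. We combine size-biasing with Gaussian domination, the latter being familiar for polaron measures \cite{MV}. Define $A_1$ and $Q_1$ as above. The spatial Fourier transform of $R$ is nonnegative, so $e^{A_1}=\int e^{ig\cdot X}\nu(dg)$ for a finite symmetric positive measure $\nu$. By symmetry,
\[
Q_1[e^{if\cdot X}]=\frac{\int e^{-\|f+g\|^2/2d}\,\nu(dg)}{\int e^{-\|g\|^2/2d}\,\nu(dg)}\ge e^{-\|f\|^2/2d}.
\]
Hence $Q_1[|X_s|^2]\le s$.

Let $h(s,y)=\1_{[\kappa,1]}(s)p_s(y)$. The variance of $\Xi(h)$ is $\sigma^2=2\int_\kappa^1(s-\kappa)p_{2s}(0)\,ds$, which tends to infinity as $\kappa\downarrow0$ because $d\ge4$. The function $\bar h$ is nonnegative, bounded and uniformly continuous, and $\bar h(s,y)\ge(s-\kappa)p_s(y)$ for $s\in[\kappa,1]$. By Jensen's inequality,
\[
\int_0^1\bar h(s,X_s)\,ds\ge\sigma^2e^{-d\Theta/2},
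\]
where $\Theta$ is a weighted average of $|X_s|^2/s$, so that $Q_1[\Theta]\le1$.

Under the probability measure $\hat u_\eta(0,0)\,\mathbb P$, the variable $\Xi(h)$ has the law of $\sigma\zeta+\gamma\int_0^1\bar h(s,X_s)ds+o(1)$ as $\eta\downarrow0$. Here $\zeta$ is standard normal and $X$ has law $Q_1$. Let $E=\{\Xi(h)>\sigma^{3/2}\}$. In the bound
\[
\E[\hat u_\eta(0,0)\wedge1]\le\mathbb P(E)+\E[\hat u_\eta(0,0);E^c],
\]
both terms vanish when $\eta\downarrow0$ and then $\kappa\downarrow0$.
\end{proof}

\section{Correlations for the Poisson random walks}\label{S:poi}

For fixed $\e$, the quantities $\gamma_\e$ and $U_z^\e(F)$ converge as $\beta_\e\downarrow-\infty$ to their values for hard traps, the latter in every $L^n$. It therefore suffices to prove Lemmas \ref{L:mom} and \ref{L:noise} for finite $\beta_\e$. We work along a sequence $\e\downarrow0$ on which $\beta_\e$ is either always negative or always nonnegative. Write
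\[
N=N_\e,\qquad\alpha=\beta_\e\e^{d-2},\qquad\Gamma=\int_0^1p^\e_s(0)\,ds,\qquad a=\frac\alpha{1-\alpha\Gamma/2},\qquad\delta=N^{-2/3}.
\]
Then $\alpha\Gamma=\beta_\e G_\e$, $a\sqrt N=\gamma_\e$ and $\delta\sqrt N=\delta^{1/4}$.

The rescaled trajectories $Y$ of the environment form a Poisson process. Its intensity $\mu$ satisfies $\mu(Y_s=y)=N\e^d$. Given $Y_s=y$, the future and the reversed past of $Y$ are independent rescaled walks. For a path $X$ and a set $J$ of times, put
\[
L_X(J)=\e^{-d}\int_J\1_{\{Y_s=X_s\}}\,ds,\qquad\phi_{X,J}=e^{\alpha L_X(J)}-1,\qquad\Cp_X(J)=\mu(|\phi_{X,J}|).
\]
Sets of times are always intersected with the interval $I\subset[0,1]$ on which $X$ is defined. The Gibbs weight of $X$ is $\exp(\alpha\sum_YL_X(I))$, and its mean is $\exp\mu(\phi_{X,I})$. If $\alpha<0$, then $\Cp_X$ is monotone and subadditive in $J$.

\begin{lemma}\label{L:cap}
If $\tau\to0$ and $N\tau\to\infty$, then $\bP_\tau[\mu(\phi_{X,[0,\tau]})]=(1+o(1))Na\tau$. If moreover $\alpha<0$, then $\|\Cp_X[0,\tau]\|_{L^2(\bP_\tau)}\le C\tau\sqrt N$, and there is a constant $\Lambda$ such that for small $\e$,
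\begin{equation}\label{bad}
\bP_{4\delta}\big(\Cp_X[0,4\delta]>\Lambda\delta\sqrt N\big)\le\exp(-N^{1/6}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. Let $w(s)$ be the mean of $e^{\alpha L_X[0,s]}$ when $X$ and $Y$ are independent rescaled walks started at $0$. The identity $e^{\alpha L[0,s]}-1=\int_0^se^{\alpha L[r,s]}\alpha L(dr)$ gives
\[
\bP_\tau[\mu(\phi_{X,[0,\tau]})]=N\alpha\int_0^\tau w(s)\,ds,\qquad w(s)=1+\alpha\int_0^sp^\e_{2r}(0)\,w(s-r)\,dr .
\]
Since $p_r^\e(0)\le Cr^{-d/2}$, we have $\int_0^\infty e^{-\zeta r}p^\e_{2r}(0)\,dr=\Gamma/2+O(\sqrt\zeta)$ for $\zeta\ge1$. Hence, when $|a|\sqrt\zeta$ is small,
\[
\alpha\zeta\int_0^\infty e^{-\zeta s}w(s)\,ds=\big(1/a+O(\sqrt\zeta)\big)^{-1}.
\]
For $\alpha>0$, finiteness of this transform follows by summing the renewal series. As $a^2/\tau\to0$, the Laplace transforms of the positive measures $(\alpha/a)w(\tau s)\,ds$ converge to that of Lebesgue measure on $(0,\infty)$. By the continuity theorem for Laplace transforms, their mass on $[0,1]$ tends to $1$. This is the first claim.

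Let $\alpha<0$, and let $m\le C\tau\sqrt N$ be the mean of $\Cp=\Cp_X[0,\tau]$. The process $\Cp_X[0,s]$ is continuous and adapted. Stop it when it reaches $x$. Subadditivity and the strong Markov property give
\[
\bP_\tau(\Cp\ge x+y)\le\bP_\tau(\Cp\ge x)\,\bP_\tau(\Cp\ge y).
\]
Thus $\bP_\tau(\Cp\ge2jm)\le2^{-j}$ and $\bP_\tau[e^{\Cp/4m}]\le C$, which gives the $L^2$ bound. For \eqref{bad}, divide $[0,4\delta]$ into $\lceil N^{1/6}\rceil$ equal intervals, of length $\tau\asymp N^{-5/6}$. Their capacities are i.i.d., so subadditivity and the exponential Markov inequality apply.
\end{proof}

For traps, we switch off the interaction on stretches of path with unusually large capacity. If $\alpha<0$, call a time $s\in I$ \emph{active} for $X$ when
\[
\Cp_X[s-\delta,s+\delta]\le\Lambda\delta\sqrt N .
\]
Then any interval of length at most $\delta$ that contains an active time has capacity at most $\Lambda\delta\sqrt N$. If $\alpha\ge0$, call every time in $I$ active. Let $L_X^*$ be the restriction of $L_X$ to active times, and put
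\[
\phi_X=e^{\alpha L_X^*(I)}-1,\qquad A_t(X)=\mu(\phi_X)\quad\text{when }I=[0,t].
\]

Consider paths $X^1,\dots,X^n$, each on its own time interval, where $nb<1$. Write $L_i=L^*_{X^i}$ and $\phi_i=\phi_{X^i}$. Define three measures on the active times of $X^i$ by
\begin{align*}
m_i^-(ds)&=\alpha\sqrt N\;\mu\big(e^{\alpha L_i[0,s]}\,\big|\,Y_s=X^i_s\big)\,ds,\\
m_i^+(ds)&=\alpha\sqrt N\;\mu\big(e^{\alpha L_i[s,1]}\,\big|\,Y_s=X^i_s\big)\,ds,\\
\bar m_i(ds)&=\alpha\sqrt N\;\mu\big(e^{\alpha\sum_lL_l[s,1]}\,\big|\,Y_s=X^i_s\big)\,ds .
\end{align*}
They have the sign of $\alpha$, and $\bar m_i-m_i^+\ge0$ for either sign. Also $\sqrt N\,m_i^+[s,1]=\mu(e^{\alpha L_i[s,1]}-1)$, and similarly for $m_i^-[0,s]$. Each of the three measures satisfies
\begin{equation}\label{charge}
|m|(J)\le C\delta\quad\text{for intervals $J$ of length at most }\delta .
\end{equation}
For $\alpha\ge0$, expanding the exponential and using $p_s^\e(y)\le p_s^\e(0)$ bounds the densities by $\alpha\sqrt N/(1-n\alpha\Gamma)$, and $\alpha\sqrt N\le\gamma_\e$. For $\alpha<0$, keep in the exponent only the restriction of $L_i$ to $J$. This gives $|m|(J)\le N^{-1/2}\mu(1-e^{\alpha L_i(J)})\le\Lambda\delta$.

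The interaction between the paths is
\begin{equation}\label{Hformula}
H:=\mu\Big(\prod_i(1+\phi_i)-1-\sum_i\phi_i\Big)=\sum_{i\ne j}\iint_{r<s}p^\e_{s-r}(X^j_s-X^i_r)\,m_i^-(dr)\,\bar m_j(ds).
\end{equation}
To prove the equality, expand $\exp(\alpha\sum_lL_l)$ into time-ordered integrals, indexed by words in the letters $1,\dots,n$. The subtraction removes the words with fewer than two different letters. In each remaining word, let $r$ be the time of the last letter in the initial run of equal letters $i$, and let $s$ be the time of the next letter $j$. Summing over the rest of the word gives
\begin{equation}\label{word}
e^{\alpha L_i[0,r]}\,\alpha L_i(dr)\,\alpha L_j(ds)\,e^{\alpha\sum_lL_l[s,1]} .
\end{equation}
The Markov property of $Y$ at times $r$ and $s$ yields \eqref{Hformula}. Let $H_{<\tau}$ and $H_{\ge\tau}$ be its parts with $s-r<\tau$ and $s-r\ge\tau$. Both are nonnegative.

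\begin{lemma}\label{L:block}
Let $J,J'$ be intervals of length at most $\delta$. The contribution of $r\in J$, $s\in J'$ to the $(i,j)$ term of \eqref{Hformula} is at most $V_{J,J'}(X^i,X^j)$, where $V_{J,J'}(X,X')$ depends only on $X|_J$ and $X'|_{J'}$, and
\[
V_{J,J'}\le C\min\big(\delta^{1/4},\ \delta^2\operatorname{dist}(J,J')^{-3/2}\big),\qquad\int V_{J,J'}(X+y,X')\,dy\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
For $\alpha\ge0$, take $V_{J,J'}=CN\alpha^2\int_J\int_{J'}p^\e_{|s-r|}(X'_s-X_r)\,ds\,dr$. The bounds follow from $N\alpha^2\le C$ and $N\alpha^2\delta\Gamma\le C\delta\sqrt N$.

For $\alpha<0$, the integral of \eqref{word} over $J\times J'$ is at most $(1-e^{\alpha L_i(J)})(1-e^{\alpha L_j(J')})$. It vanishes unless both intervals contain active times. So we may take
\[
V_{J,J'}=\mu(\phi_{X,J}\,\phi_{X',J'})\,\1\big\{\Cp_X(J)\vee\Cp_{X'}(J')\le\Lambda\delta\sqrt N\big\}.
\]
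Since $|\phi_{X,J}|\le1$, this is at most $\Lambda\delta^{1/4}$. Next apply \eqref{Hformula} to the two pieces $X|_J$ and $X'|_{J'}$, with nothing switched off, and use $|\bar m|\le|m^+|$. This gives
\[
\mu(\phi_{X,J}\,\phi_{X',J'})\le\iint p^\e_{|s-r|}(X'_s-X_r)\,\nu(dr)\,\nu'(ds),
\]
where $\nu=|m^-|+|m^+|$ is computed for $X|_J$ alone, and likewise $\nu'$. The measure $\nu$ has mass $2\Cp_X(J)/\sqrt N$ and is unchanged by translating $X$. The other two bounds follow.
\end{proof}

\begin{proposition}\label{P:poi}
The functionals $A_t$ form an action, with $C_0$ independent of $\e$, and they satisfy \eqref{A3}. Under $Q_t$:
\begin{enumerate}
\item[(a)] all times are active with probability tending to $1$;
\item[(b)] $m^+$ and $m^-$ converge weakly, in probability, to $\gamma\,ds$ on $[0,t]$.
\end{enumerate}
If $nb<1$, then $H$ satisfies \eqref{H1} and \eqref{H2} for independent paths with laws $Q_{z_i}$. The bounds \eqref{H1} are uniform in the $z_i$.
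\end{proposition}

\begin{proof}
\emph{The action.} The functional $A_t$ is even by the symmetry of $\mu$. By \eqref{charge},
\begin{equation}\label{Asize}
|A_t|\le C(t\vee\delta)\sqrt N,
\end{equation}
which gives \eqref{A1}. Cut a path into pieces $X^1,X^2$ of durations $s,t$. Activity for the whole path and activity for the pieces agree at distance more than $\delta$ from the cut. For $\alpha<0$, the active times within distance $\delta$ of the cut have capacity $O(\delta^{1/4})$ under either definition. By monotonicity and subadditivity,
\begin{equation}\label{cutH}
A_{s+t}(X^1\oplus X^2)-A_s(X^1)-A_t(X^2)=H(X^1,X^2)+O(\delta^{1/4}),
\end{equation}
where in $H$ the pieces keep their positions in the whole path. For $\alpha\ge0$ there is no error term. Apply Lemma \ref{L:block} on a grid of mesh $\delta$ that contains the cut. It gives
\[
H(X^1,X^2)\le C\delta^{1/4}+C\sum_{\substack{0\le k<s/\delta,\ 0\le l<t/\delta\\ k+l\ge1}}\delta^2\big((k+l)\delta\big)^{-3/2}\le C\big((s\wedge t)\vee\delta\big)^{1/4}.
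\]
This proves \eqref{A2}. The same sum, restricted to $k+l\le\tau/\delta$, gives
\begin{equation}\label{cutnear}
H_{<\tau}(X^1,X^2)\le C(\delta^{1/4}+\sqrt\tau).
\end{equation}

\emph{Proof of (a).} Only $\alpha<0$ needs an argument. Each window $[s-\delta,s+\delta]$ lies in one of $O(1/\delta)$ fixed intervals of length $4\delta$. By \eqref{cut} and \eqref{Asize}, the law of the increments on such an interval has bounded density with respect to the free law. By \eqref{bad}, an inactive time exists with probability at most $C\delta^{-1}\exp(-N^{1/6})$. The same bound holds under $\bP_t$.

\emph{Proof of (b).} We first show that $A_t/\sqrt N\to\gamma t$ in $Q_t$-probability. Cut the path into $k=\lceil\delta^{-7/8}\rceil$ pieces $X^j$ of duration $\tau=t/k$. Then $N\tau\to\infty$ and $\tau\sqrt N\to0$. By \eqref{A2},
\[
A_t=\sum_{j=1}^kA_\tau(X^j)+O(k^{3/4}),\qquad k^{3/4}=o(\sqrt N).
\]
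The variables $A_\tau(X^j)/(\tau\sqrt N)$ are bounded by \eqref{Asize}, and are i.i.d.\ under $Q_\tau^{\otimes k}$. Their mean tends to $\gamma$. Indeed, $dQ_\tau/d\bP_\tau\to1$ uniformly, and Lemma \ref{L:cap} gives the mean under $\bP_\tau$ with nothing switched off. Switching off changes this mean by $o(1)$, by the $L^2$ bound of that lemma and the estimate just proved.

By Hoeffding's inequality, a fixed deviation of the average from its mean has probability at most $2e^{-ck}$ under $Q_\tau^{\otimes k}$. By \eqref{cut}, its probability under $Q_t$ is at most $2\exp(2C_0k^{3/4}-ck)\to0$.

As in \eqref{cutH}, $\sqrt N\,m^+[s,t]$ differs by $O(\delta^{1/4})$ from the action of the piece on $[s,t]$. The law of that piece is at most $CQ_{t-s}$. So $m^+[s,t]\to\gamma(t-s)$ in probability for every $s$, and similarly $m^-[0,s]\to\gamma s$. Since the measures have a fixed sign, (b) follows.

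\emph{Proof of \eqref{H1}.} The bound on $H_{\ge\tau}$ follows from \eqref{charge}. With $J_k=[k\delta,(k+1)\delta)$,
\[
H_{<\tau}\le\sum_{i\ne j}\ \sum_{0\le l\le\tau/\delta+1}\ \sum_kV_{J_k,J_{k+l}}(X^i,X^j).
\]
Condition on $X^j$ and apply Lemma \ref{L:kh} to the sum over $k$, with $\theta=\delta$ and $S_1=C\delta$. By Lemma \ref{L:block} we may take $S_\infty=C\delta^{-3/4}$ for $l\le1$, and $S_\infty=C\delta(l\delta)^{-3/2}$ for $l\ge2$. Hence
\[
\|H_{<\tau}\|_q\le Cq\Big(\delta^{1/4}+\sum_{2\le l\le\tau/\delta+1}\big(\delta^{1/2}l^{-3/2}+\delta(l\delta)^{-1/2}\big)\Big)\le Cq(\delta^{1/4}+\sqrt\tau).
\]

\emph{Proof of \eqref{H2} and \eqref{A3}.} Sorting words by their first letter gives $\mu(\prod_i(1+\phi_i)-1)=\sqrt N\sum_j\bar m_j[0,1]$. Therefore
\[
\sum_j(\bar m_j-m_j^+)[0,1]=H/\sqrt N\to0\quad\text{in probability}.
\]
The measures on the left are nonnegative, so we may replace $\bar m_j$ by $m_j^+$ in $H_{\ge\tau}$. We may also replace $p^\e$ by $p$. By $C$-tightness, the integrands $p_{s-r}(X_s^j-X_r^i)$ on $\{s-r\ge\tau\}$ are asymptotically equicontinuous in probability, and they are bounded. Now (b) gives \eqref{H2}.

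This argument did not use independence of the paths. It applies equally to the two pieces of a path with law $Q_s\otimes Q_t$. Combined with \eqref{cutH} and \eqref{cutnear}, it gives \eqref{A3} on letting $\tau\downarrow0$.
\end{proof}

\section{Moments of the polymer partition functions}\label{S:conv}

Let $\cE_X=\exp(\alpha\sum_YL_X^*(I)-\mu(\phi_X))$ and
\[
\tilde U_z(F)=e^{\ell(1-t)}Q_z[F(X)\cE_X],
\]
with the starting point rounded to the lattice. This is $U_z^\e$ with $L_X$ replaced by $L_X^*$ and $c_\e$ replaced by $\tilde c=\log\bP_1[e^{A_1}]$. The exponential formula for Poisson processes gives
\begin{equation}\label{EH}
\E\prod_{i=1}^n\cE_{X^i}=e^H .
\end{equation}

If $\alpha\ge0$, then $\tilde U_z=U^\e_z$. If $\alpha<0$, switching off increases the Gibbs weight, and leaves it unchanged outside the set $\mathcal B$ of paths that have an inactive time. So $1-Q_1(\mathcal B)\le e^{c_\e-\tilde c}\le1$, and
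\[
\big|\tilde U_z(F)-e^{(c_\e-\tilde c)(1-t)}U_z^\e(F)\big|\le\sup|F|\;\tilde U_z(\mathcal B).
\]
By Proposition \ref{P:poi}, Lemma \ref{L:rep} and the Cauchy--Schwarz inequality, $\tilde U_z(1)$ is bounded in $L^n$ and $\E[\tilde U_z(\mathcal B)^n]\le CQ_z^{\otimes n}[e^H;X^1\in\mathcal B]\to0$. Hence $\|\tilde U_z(F)-U_z^\e(F)\|_n\to0$ for every $n$. It is thus enough to prove the convergence statements for $\tilde U$.

\begin{proof}[Proof of Lemma \ref{L:mom}]
For $nb<1$, combine \eqref{EH}, Propositions \ref{P:poi} and \ref{P:ann}, Lemma \ref{L:rep} and \eqref{mom}.

Let $nb>1$, and pass to a sequence with $\alpha\Gamma\to b$. Since $0<\alpha\le a\to0$, we have $\Gamma\to\infty$, so $d\in\{2,3\}$. Put $k=\lceil|\log\e|^2\rceil$. We claim that $\int_0^{1/k}p_s^\e(0)\,ds\sim\Gamma$. For $d=2$, $\Gamma\asymp|\log\e|$ and the omitted part is $O(\log k)$. For $d=3$, $\Gamma\asymp\e^{-1}$ and the omitted part is $O(\sqrt k)$.

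For the constant path $X\equiv0$, the $k$-th term of the exponential series now gives
\[
\mu\big(e^{n\alpha L_X[0,1]}\,\big|\,Y_0=0\big)\ge\Big(n\alpha\int_0^{1/k}p^\e_s(0)\,ds\Big)^k\ge e^{ck}.
\]
With probability $e^{-n\e^{-2}}$, all $n$ free walks stay at $0$. Also $c_\e\le\sup A_1\le CN\alpha\le C\lambda_\e\e^{-3}$. Therefore
\[
\log\E[u_\e(0,0)^n]\ge-n\e^{-2}+\lambda_\e\big(e^{ck}-1-Cn\e^{-3}\big).
\]
This tends to infinity because $\lambda_\e\ge\e^3$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:noise}]
Put $\chi(Y)=N^{-1/2}\int h(s,Y_s)\,ds$, so that $\xi_\e(h)=\sum_Y\chi(Y)-\mu(\chi)$. We have $|\chi|\le CN^{-1/2}$ and $\mu(\chi^2)\to\operatorname{Var}\Xi(h)$. Hence
\[
\log\E e^{\xi_\e(h)}=\mu(e^\chi-1-\chi)\to\tfrac12\operatorname{Var}\Xi(h).
\]
Next,
\[
\E[\cE_Xe^{\xi_\e(h)}]=\E[e^{\xi_\e(h)}]\exp\mu\big(\phi_X(e^\chi-1)\big).
\]
Since $\mu(|\phi_X|)\le C\sqrt N$, the last exponent is uniformly bounded and equals $\mu(\phi_X\chi)+O(N^{-1/2})$.

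For a time $r$, write $\phi_X=\phi_-+\phi_++\phi_-\phi_+$, where $\phi_-$ and $\phi_+$ use only the active times before and after $r$. The product $\phi_-\phi_+$ is nonnegative. Its integral $\mu(\phi_X)-\mu(\phi_-)-\mu(\phi_+)$ is bounded, by \eqref{A2} and the comparison used for \eqref{cutH}. The Markov property then gives
\[
\mu(\phi_X\chi)=\int\Big(\int_{s<r}h^\e_{r,s}(X_s)\,m^-(ds)+\int_{s>r}h^\e_{r,s}(X_s)\,m^+(ds)\Big)dr+O(N^{-1/2}),
\]
where $h^\e_{r,s}=p^\e_{|s-r|}*h(r,\cdot)$. These functions converge uniformly to $p_{|s-r|}*h(r,\cdot)$. By Proposition \ref{P:poi}(b) and $C$-tightness,
\[
\mu(\phi_X\chi)-\gamma\int_t^1\bar h(s,X_s)\,ds\to0\quad\text{in }Q_z\text{-probability}.
\]
Proposition \ref{P:ann} and \eqref{shift} complete the proof.
\end{proof}

\section{Equicontinuity of the partition functions}\label{S:hol}

\begin{proof}[Proof of Lemma \ref{L:hol}]
Under \eqref{weak} we have $\alpha\sqrt N=\gamma$, $|\alpha|\Gamma\le C\sqrt\e$ and $\delta\le C\e^{2/3}$. If $\alpha<0$, then $\Cp_X(J)\le N|\alpha||J|$. Taking $\Lambda\ge2|\gamma|$ therefore makes every time active, so that $\tilde U=U^\e$.

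Let $z=(t,x)$ and $z'=(t',x')$ be points of $[0,1]\times\e\Z^d$ with $t\le t'$, and put $\varrho=\e+|t-t'|^{1/2}+|x-x'|$. We claim that
\begin{equation}\label{rho}
\|u_\e(z)-u_\e(z')\|_n\le C_n\varrho^{1/10}.
\end{equation}
The moments of $u_\e$ are uniformly bounded, so we may assume $\varrho<1$.

Under $Q_{t'-t}\otimes Q_{1-t'}$, let $X$ be the concatenated path started at $z$, and let $X'$ be the second piece started at $z'$. Then $u_\e(z)-u_\e(z')$ is the average of $\omega\cE_X-\omega'\cE_{X'}$, where
\[
\omega=e^{\ell(1-t)}\frac{dQ_{1-t}}{d(Q_{t'-t}\otimes Q_{1-t'})},\qquad\omega'=e^{\ell(1-t')}.
\]
By \eqref{cut} and Lemma \ref{L:apriori}(c), these weights are bounded and $|\omega-\omega'|\le C\varrho^{1/6}$.

Take $n$ independent copies of this pair of paths. For $\sigma\in[0,1]^n$, put
\[
\omega_i^\sigma=\sigma_i\omega_i+(1-\sigma_i)\omega',\qquad\phi_i^\sigma=\sigma_i\phi_{X^i}+(1-\sigma_i)\phi_{X'^i},\qquad H(\sigma)=\sum_{|B|\ge2}\mu\Big(\prod_{i\in B}\phi_i^\sigma\Big),
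\]
where $B$ ranges over subsets of $\{1,\dots,n\}$. Applying \eqref{EH} at the corners of the cube gives
\begin{equation}\label{cube}
\E\prod_i\big(\omega_i\cE_{X^i}-\omega'\cE_{X'^i}\big)=\int_{[0,1]^n}\partial_1\cdots\partial_n\Big(e^{H(\sigma)}\prod_i\omega_i^\sigma\Big)\,d\sigma .
\end{equation}
The function $H(\sigma)$ is affine in each variable, so it is largest at a corner. By \eqref{H1}, $e^{H(\sigma)}$ has bounded moments of every order with respect to the paths. Expand the derivative in \eqref{cube} and use H\"older's inequality. Then \eqref{rho} follows once we show, for every $q$ and every nonempty $B$, that
\begin{equation}\label{dH}
\|\partial_BH(\sigma)\|_q\le C\varrho^{|B|/10},\qquad\partial_B=\prod_{i\in B}\partial_i .
\end{equation}
The derivative is the sum, over $B'\supset B$ with $|B'|\ge2$, of
\[
\mu\Big(\prod_{i\in B}(\phi_{X^i}-\phi_{X'^i})\prod_{i\in B'\setminus B}\phi_i^\sigma\Big).
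\]

Let $K^\e$ denote $K^R$ for $R(s,y)=p^\e_{|s|}(y)$. It is bounded in $L^q$ for independent paths, by \eqref{Ksmall}. Choose one path from each copy in $B'$, and expand the product of their $\phi$'s into time-ordered words. Every word uses all letters of $B'$. The $\mu$-integral of a word of length $k$ is $N\alpha^k$ times the integral of a chain of $k-1$ heat kernels. Keep one kernel that joins different letters, bound the others by their values at $0$, and integrate from both ends. The result is at most $\gamma^2(|\alpha|\Gamma)^{k-2}K^\e$ in absolute value, with $K^\e$ evaluated on two independent paths.

There are at most $n^k$ words of length $k$. So a term with $|B'|\ge3$ has $L^q$ norm at most
\[
C\e^{(|B'|-2)/2}\le C\e^{|B'|/6}\le C\varrho^{|B|/10}.
\]

If $|B'|=2$, the words of length at least $3$ contribute $O(\sqrt\e)$, and those of length $2$ sum to $\gamma^2K^\e$. It remains to estimate $K^\e(X,X'')-K^\e(X',X'')$ for an independent path $X''$. On $[t',1]$, $X-X'$ equals the constant $X_{t'}-x'$, whose $L^q$ norm is at most $C\varrho$ by Lemma \ref{L:apriori}(a). Use \eqref{Ksmall} for lags below $\tau$, and the supremum and Lipschitz bounds on $p^\e$ for the other lags. This gives
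\[
\|K^\e(X,X'')-K^\e(X',X'')\|_q\le C\big(\sqrt\tau+\tau^{-3/2}|t-t'|+\tau^{-2}\varrho\big).
\]
With $\tau=\varrho^{2/5}$ the right side is at most $C\varrho^{1/5}$. As $|B|\le2$ here, this proves \eqref{dH}, and hence \eqref{rho}.

It remains to treat very short time increments. The lattice equation is
\[
-\partial_tu_\e(t,x)=\frac1{2d\e^2}\sum_{|y-x|=\e}\big(u_\e(t,y)-u_\e(t,x)\big)+\big(\e^{-2}\beta_\e\,\xi(\e^{-2}t,x/\e)-c_\e\big)u_\e(t,x).
\]
By \eqref{Asize}, $|c_\e|\le C\sqrt N\le C\e^{-2}$. So H\"older's inequality gives $\|\partial_tu_\e(t,x)\|_n\le C\e^{-2}$. For $|t-t'|\le\e^4$ this yields $\|u_\e(t,x)-u_\e(t',x)\|_n\le C|t-t'|^{1/2}$. For $|t-t'|\ge\e^4$, \eqref{rho} yields the bound $C|t-t'|^{1/40}$. For $t=t'$ and distinct lattice points it yields $C|x-x'|^{1/10}$. These bounds pass to the multilinear interpolation.
\end{proof}

\end{document}
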